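# Single-crossing dominance: A general existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curello and Sinander showed that when single-crossing dominance is generated by a partial order, all sets of preferences have minimum upper bounds exactly if that order is crown- and diamond-free. We remove the partial-order hypothesis. Weak and strict comparisons may be governed by two arbitrary relations on an arbitrary set, and preferences may be required to be monotone in any partial order. Every non-empty set with an upper bound then has a minimum one iff there is no *knot*, an explicit cyclic configuration. We also characterise existence on all domains defined by pairwise restrictions, reduce the criterion for a single relation to three forbidden patterns, and prove that it is coNP-complete to check.

## 1 Introduction

Many comparisons of preferences require that certain pairwise rankings, if made by one agent, be made also by the other. Curello and Sinander (2026) determine when such a comparison admits minimum upper bounds, assuming that the relevant pairs form a partial order, that the same pairs matter for weak and for strict rankings, and that every preference is admissible.

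Each assumption excludes natural cases. Agreement with a majority relation involves a cyclic benchmark. The consistency ordering of Dziewulski and Woźny (2026) treats weak and strict rankings differently. And in most applications, only monotone preferences are admissible. In this paper, we give a necessary and sufficient condition for existence that needs none of the three assumptions.

### 1.1 Overview of the theory

Let $\mathcal X$ be a non-empty set of alternatives, of any cardinality. It carries two arbitrary binary relations $W$ and $V$, and a (possibly empty) strict partial order $>$. We write $x\ge y$ iff $x>y$ or $x=y$. A *preference* is a complete and transitive relation $\succeq$ on $\mathcal X$. It is *monotone* iff $x>y$ implies $x\succ y$. Let $\mathcal P$ be the set of monotone preferences; when $>$ is empty, this is the set of all preferences.

**Definition 1.** A preference $\succeq'$ *dominates* a preference $\succeq$ iff for all $x,y\in\mathcal X$,

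- $x\,W\,y$ and $x\succeq y$ imply $x\succeq' y$, and
- $x\,V\,y$ and $x\succ y$ imply $x\succ' y$.

Single-crossing dominance (Milgrom and Shannon, 1994) is the case $W=V$. An *upper bound* of $P\subseteq\mathcal P$ is a member of $\mathcal P$ that dominates every member of $P$. It is *minimum* iff every upper bound dominates it. We call $P$ *bounded* iff it is non-empty and has an upper bound.

Our general existence theorem (§2.2) states that every bounded set has a minimum upper bound iff $(W,V,>)$ has no *knot*. In §2.3, we ask for existence simultaneously on every domain defined by pairwise restrictions, weak or strict. The answer is a condition on sets of at most eight alternatives.

### 1.2 Overview of the applications

**Single-crossing dominance (§3).** For one arbitrary relation and unrestricted preferences, there are exactly three obstructions, each consisting of four connected blocks. Deciding whether they are absent is coNP-complete.

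**Consistency with a benchmark (§4).** If the benchmark is a preorder, the criterion is crown- and diamond-freeness. This one statement contains the existence theorems of both Curello and Sinander (2026) and Dziewulski and Woźny (2026). If the benchmark is complete, even if cyclic, bounded sets have minimum upper bounds on every domain.

**Uncertainty- and risk-aversion (§5).** Monotone preferences that agree on unambiguous acts have a minimum upper bound among monotone preferences, whatever the order $>$.

### 1.3 Related literature

The closest results are those of Curello and Sinander (2026), for partial orders, and of Dziewulski and Woźny (2026), who obtain joins when $W$ is a complete preorder and $V$ is its strict part. From the former we take the use of Richter's theorem and the idea of producing counter-examples by cutting a cycle in two places.

In combinatorics, Pilaud (2024) proves that the acyclic reorientations of a finite acyclic digraph form a lattice iff every induced subgraph has a forest as its transitive reduction. Dermenjian, Hohlweg, McConville and Pilaud (2022) show that the lattice property passes from the regions of a finite central hyperplane arrangement to its faces, which here amounts to allowing indifference. Together, these cover the case in which $\mathcal X$ is finite, $W=V$ is acyclic and $>$ is empty. Li and Wang (2026) give a lattice criterion for any finite arrangement, to be tested at each of its regions. Santocanale and Wehrung (2014) characterise the lattice property for a different poset, the clopen subsets of a transitive relation. We know of no earlier characterisation in terms of the underlying relations that covers cyclic relations, independent $W$ and $V$, or general monotone domains.

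## 2 Theory

We first describe minimum upper bounds by a system of constraints (§2.1). We then determine when that system can always be solved (§2.2), and finally let the domain vary (§2.3).

### 2.1 Characterisation of minimum upper bounds

A *statement from $x$ to $y$* is either the *weak* statement $\langle x\succeq y\rangle$ or the *strict* statement $\langle x\succ y\rangle$. Their negations are $\langle y\succ x\rangle$ and $\langle y\succeq x\rangle$, respectively. The *monitored* statements are $\langle x\succeq y\rangle$ for $x\,W\,y$ and $\langle x\succ y\rangle$ for $x\,V\,y$. Thus $\succeq'$ dominates $\succeq$ iff it satisfies every monitored statement that $\succeq$ satisfies. The *monotonicity* statements are $\langle x\succ y\rangle$ for $x>y$.

Given $P\subseteq\mathcal P$, call a statement

- *forward* iff it is monitored and some member of $P$ satisfies it, and
- *backward* iff its negation is monitored and some upper bound of $P$ satisfies it.

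**Lemma 1.** A preference $\succeq^\star\in\mathcal P$ is an upper bound of $P$ iff it satisfies all forward statements. It is a minimum upper bound iff it also satisfies all backward statements.

*Proof.* The first assertion restates Definition 1. For the second, an upper bound $\succeq'$ dominates $\succeq^\star$ iff every monitored statement violated by $\succeq'$ is violated by $\succeq^\star$. ∎

### 2.2 Existence of minimum upper bounds

#### 2.2.1 Knots

Once $W$ and $V$ may differ, existence can fail even on a chain.

**Chain example.** Let $\mathcal X=\{1,2,3,4\}$, and impose no monotonicity. Let $W$ be the usual order, so that $4\,W\,3\,W\,2\,W\,1$, and let $V=W\setminus\{(3,2)\}$. Let $P$ consist of

$$2\sim1\sim3\succ4\qquad\text{and}\qquad 1\sim3\succ4\succ2 .$$

Both $3\succ4\succ2\sim1$ and $4\succ2\sim1\sim3$ are upper bounds. By Lemma 1, a minimum upper bound would satisfy $4\succ2\succeq1\succeq3\succ4$, which is impossible.

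These four preferences arise by cutting one cycle in four places. We shall see that whenever existence fails, it fails for preferences of this kind. To accommodate monotonicity, the cycle must be allowed to pass through *intervals* $[h,t]=\{m:h\ge m\ge t\}$, where $h\ge t$.

**Definition 2.** A *loop* of length $k\ge1$ consists of intervals $I_i=[h_i,t_i]$ and statements $s_i$ from $t_i$ to $h_{i+1}$, called *links*, with indices modulo $k$. It is *strict* iff some link is strict or some interval is not a singleton. A *ring* is a strict loop in which

1. $x\not\ge y$ whenever $x\in I_i$, $y\in I_j$ and $i\ne j$, and
2. each link is monitored or has a monitored negation.

No monotone preference satisfies all links of a strict loop.

For $x\in I_i$ and $y\in I_j$ in different intervals of a ring, the *route* $x\leadsto y$ consists of the links $s_i,\dots,s_{j-1}$. It is *level* iff $x=t_i$, $y=h_j$, these links are all weak, and $I_{i+1},\dots,I_{j-1}$ are singletons. Each link lies on exactly one of $x\leadsto y$ and $y\leadsto x$. Since a ring is strict, these two routes are never both level.

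**Definition 3.** Take a ring and four distinct links. Colour two of them red and the other two blue. An ordered pair $(x,y)$ from different intervals is *exposed* iff $x\leadsto y$ contains a blue link and $y\leadsto x$ contains a red link. The coloured ring is a *knot* iff for every exposed pair $(x,y)$,

$$x\,W\,y\ \Longrightarrow\ y\leadsto x\text{ is level},\qquad\qquad x\,V\,y\ \Longrightarrow\ x\leadsto y\text{ is level}.\tag{K}$$

In particular, no exposed pair of a knot belongs to $W\cap V$. When $W=V$, condition (K) says simply that no exposed pair is related.

**Chain example (continued).** Colour $\langle4\succ2\rangle,\langle2\succeq1\rangle$ red and $\langle1\succeq3\rangle,\langle3\succ4\rangle$ blue. The only exposed pair in $W\cup V$ is $(3,2)\in W\setminus V$, and $2\leadsto3$ is level. So this is a knot.

To cut a ring, fix an index $\ell$, a set $T$ of weak links, and a monotone preference $\succeq_0$ on $Y=\bigcup_iI_i$. List the intervals from best to worst as $I_{\ell+1},I_{\ell+2},\dots,I_\ell$, and order each by $\succeq_0$. Then, for each $s_i\in T$ with $i\ne\ell$, merge the indifference classes of $t_i$ and $h_{i+1}$. These classes are adjacent, since $t_i$ is the unique worst element of $I_i$ and $h_{i+1}$ is the unique best element of $I_{i+1}$.

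We call the resulting preference on $Y$ the *rotation at $\ell$*. It agrees with $\succeq_0$ on each interval, so it is monotone. For $x,y$ in different intervals, it has the following property.

> **(R)** If $s_\ell$ is not on $x\leadsto y$, then $x$ is weakly preferred to $y$, with indifference iff $x\leadsto y$ is level and all of its links belong to $T$.

**Lemma 2 (necessity of knot-freeness).** If there is a knot, then some bounded pair of preferences has no minimum upper bound.

*Proof.* Fix $\succeq_0\in\mathcal P$, which is non-empty by Richter's theorem (appendix A). Let $T$ consist of all weak links. For each coloured link $s_\ell$, let $\succeq_\ell$ be the rotation at $\ell$. It satisfies every link other than $s_\ell$.

Let $U$ be the set of $u\notin Y$ such that $u>y$ for some $y\in Y$. Extend each $\succeq_\ell$ to $\mathcal X$ by placing $U$ above $Y$ and all remaining alternatives below $Y$, each group being ordered by $\succeq_0$. We cannot have $y'>u>y$ with $y',y\in Y$ and $u\in U$, since $y'$ and $y$ would then lie in one interval, which would contain $u$. Nor is any of the remaining alternatives greater than a member of $Y\cup U$. So the extensions are monotone.

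Let $s_a$ be red and $s_c$ blue. We claim that $\succeq_c$ dominates $\succeq_a$. The two agree on $\{x,y\}$ unless $x,y$ lie in different intervals and $s_a,s_c$ lie on different routes between them. That leaves two cases.

- If $s_a$ is on $x\leadsto y$ and $s_c$ is on $y\leadsto x$, then $y\succeq_a x$ and $x\succeq_c y$. Both implications of Definition 1 hold at $(x,y)$.
- If $s_c$ is on $x\leadsto y$ and $s_a$ is on $y\leadsto x$, then $(x,y)$ is exposed. By (K) and (R), $x\,W\,y$ implies $x\sim_c y$, and $x\,V\,y$ implies $x\sim_a y$. Again both implications hold.

Thus both blue rotations are upper bounds of the pair $P$ of red rotations.

Each link is satisfied by at least one red rotation and at least one blue rotation. So it is forward if it is monitored, and backward if its negation is. By Lemma 1, a minimum upper bound of $P$ would satisfy every link, which is impossible. ∎

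#### 2.2.2 The general existence theorem

Knots are the only obstruction.

**General existence theorem.** For any $\mathcal X$, any relations $W,V$ and any strict partial order $>$, the following are equivalent:

1. Every bounded set of monotone preferences has a minimum upper bound.
2. Every bounded pair of monotone preferences has a minimum upper bound.
3. There is no knot.

Clearly (1) implies (2), and Lemma 2 shows that (2) implies (3). We prove that (3) implies (1) in appendix B. If $P$ has no minimum upper bound, then its forward and backward statements form a strict loop. We choose an extremal such loop, judging backward statements only against the alternatives that the loop spans. A violation of (K) then yields a new backward statement, which contradicts extremality.

The theorem also settles two related questions. First, (1) is equivalent to its analogue for lower bounds, since a minimum upper bound of the set of lower bounds of $P$ is a maximum lower bound of $P$, and dually. Second, *every* non-empty set has a minimum upper bound iff there is no knot and $\mathcal P$ is itself bounded. By Lemma 1 and Richter's theorem, the latter holds iff the monotonicity statements and the forward statements of $\mathcal P$ contain no strict cycle.

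The next example shows why whole intervals appear in Definition 2.

**Zigzag example.** Let $W=V=\{(x,y),(z,y),(z,w),(x',w)\}$ on five alternatives. With $>$ empty, there is no ring of length four or more, so there is no knot. Now impose $x'>x$. The ring $[x',x],\{y\},\{z\},\{w\}$, with strict links coloured red, blue, red, blue, is a knot.

Next add a sixth alternative $m$ with $x'>m>x$, and add $(m,z)$ to $W=V$. Any ring with four or more links still has these four intervals in this order, and the first now contains $m$. The four original pairs force the same colouring, under which $(m,z)$ is exposed. So there is no knot: adding an alternative has restored existence. On monotone domains, therefore, no list of forbidden induced substructures can characterise existence.

Two features of knots will be useful below. The coloured links cut a ring into four *blocks*. Number these $A_1,\dots,A_4$ around the ring so that the links leaving them are either red, blue, red, blue or red, red, blue, blue. Definition 3 gives the following.

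**Observation 1.** Pairs within a block are not exposed. For $i\ne j$, the pairs in $A_i\times A_j$ are exposed unless $(i,j)$ is one of

- $(1,2),(3,2),(3,4),(1,4)$, if the colours alternate;
- $(1,2),(2,3),(1,4),(4,3),(1,3)$, if they do not.

In either case, all pairs in $A_2\times A_4$, $A_4\times A_2$ and $A_3\times A_1$ are exposed.

**Observation 2.** Suppose that all intervals are singletons. Replace a route containing at most one coloured link by a single link, which inherits the colour (if any) and is strict iff the route contained a strict link. Among the remaining alternatives, this changes neither the exposed pairs nor the level routes.

### 2.3 Existence on every domain

A *domain* is the set of all preferences satisfying some given set of statements. Examples are the strictly monotone preferences, the weakly monotone ones, and those invariant under a symmetry. Say that $(W,V)$ is *robust* iff in every domain $\mathcal D$, each non-empty $P\subseteq\mathcal D$ that has upper bounds in $\mathcal D$ has a minimum among them.

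A *loose knot* is defined like a knot for empty $>$, except that condition 2 of Definition 2 is imposed only on the coloured links.

**Proposition 1.** The following are equivalent:

1. $(W,V)$ is robust.
2. There is no loose knot.
3. There is no loose knot with at most eight alternatives.

The proof is in appendix C. For a single fixed domain involving weak restrictions, Proposition 1 gives only a sufficient condition. Classes of preferences not defined by pairwise rankings, such as expected utility, are outside our scope.

## 3 Application to single-crossing dominance

In this section, $>$ is empty and $W=V=\unrhd$ for an arbitrary relation $\unrhd$. The *comparability graph* joins distinct $x,y$ iff $x\unrhd y$ or $y\unrhd x$. For disjoint $A,B\subseteq\mathcal X$, write $A\to B$ iff $x\unrhd y$ for some $x\in A$ and $y\in B$.

**Definition 4.** A *quadrangle* consists of four disjoint non-empty sets, each connected in the comparability graph, between which the arrows are exactly those of one of these lists:

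- (a) $A_1\to A_2\leftarrow A_3\to A_4\leftarrow A_1$;
- (b) $A_1\to A_2\to A_3$ and $A_1\to A_4\to A_3$;
- (c) the arrows of (b), together with $A_1\to A_3$.

**Proposition 2.** Every bounded set of preferences has a minimum upper bound iff $\unrhd$ has no quadrangle. Every set of preferences has one iff, in addition, $\unrhd$ has no cycle through two or more distinct alternatives.

*Proof.* The blocks of a knot are connected by their links. No exposed pair is related, so the arrows between blocks are among those listed in Observation 1. Each coloured link supplies an arrow between consecutive blocks. Hence the blocks form a quadrangle.

Conversely, take a quadrangle. Choose a related pair for each of its four sides, and join the endpoints by simple paths within the four sets. Make the resulting cycle into a ring with strict links, passing through $A_1,\dots,A_4$ in order. Colour each side red if its arrow follows the ring, and blue otherwise. By Observation 1, no exposed pair is related, so this is a knot.

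If $\unrhd$ has a cycle through distinct alternatives, an upper bound of $\mathcal P$ would rank every step of it strictly, so there is none. Otherwise Richter's theorem gives a preference with $x\succ y$ whenever $x\unrhd y$ and $x\ne y$. It bounds every set, and its reverse is a minimum upper bound of the empty set. ∎

Unless P = NP, this criterion cannot be replaced by one that can be checked in polynomial time.

**Proposition 3.** For finite $(\mathcal X,W,V,>)$, deciding whether every bounded set has a minimum upper bound is coNP-complete. This remains so when $W=V$ and $>$ is empty.

*Proof.* A knot certifies failure and can be verified in polynomial time. For hardness, we use the fact that it is NP-complete to decide whether a graph has an induced cycle through two given non-adjacent vertices $u,v$ (Bienstock, 1991; see also Lévêque, Lin, Maffray and Trotignon, 2009). Given such a graph, let $x\unrhd y$ iff $xy$ is an edge and $x\notin\{u,v\}$.

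An induced cycle through $u$ and $v$ gives a quadrangle of type (a), with $A_2=\{u\}$ and $A_4=\{v\}$.

Conversely, the arrows of a quadrangle go one way only, so every related pair between two of its sets ends in $u$ or $v$. Types (b) and (c) have arrows into three different sets. So the type is (a), with (say) $u\in A_2$ and $v\in A_4$. Both $u$ and $v$ then have neighbours in each of $A_1$ and $A_3$, which are connected and have no edge between them. Shortest $u$–$v$ paths through $A_1$ and through $A_3$ form an induced cycle. ∎

## 4 Application to consistency with a benchmark

Let $\unrhd$ be a benchmark relation with asymmetric part $\rhd$. Let $W=\unrhd$, and let $V$ be any relation with $\rhd\subseteq V\subseteq\unrhd$. The choice $V=\unrhd$ gives single-crossing dominance, and $V=\rhd$ gives "more consistent with $\unrhd$ than".

As in Curello and Sinander (2026), a *crown* is a cyclic sequence $a_1\rhd a_2\lhd a_3\rhd\cdots\rhd a_K\lhd a_1$, with $K\ge4$ even, whose non-consecutive terms are incomparable. A *diamond* consists of $u\rhd w\rhd v$ and $u\rhd z\rhd v$ with $w,z$ incomparable.

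**Proposition 4.**

- (a) If $\unrhd$ is complete, whether or not it is transitive, then $(W,V)$ is robust.
- (b) If $\unrhd$ is a preorder and $>$ is empty, then every bounded set has a minimum upper bound iff $\unrhd$ has no crown and no diamond.

Part (a) applies, for instance, to any majority relation. In part (b) with $V=\rhd$, every non-empty set is bounded by any preference that extends both $\unrhd$ and $\rhd$. Taking $\unrhd$ anti-symmetric gives the existence theorem of Curello and Sinander. Taking it complete gives that of Dziewulski and Woźny, for non-empty sets.

*Proof of (a).* In a loose knot, an exposed pair is not in $W\cap V$, and the two routes between a pair are not both level. So for any benchmark, (K) implies:

> **(∗)** If $(x,y)$ is exposed, then $x\rhd y$ fails. If $(y,x)$ is also exposed, then $x,y$ are incomparable.

By Observation 1, the members of $A_2$ are incomparable with those of $A_4$. Hence a complete benchmark has no loose knot, and Proposition 1 applies. ∎

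Part (b) is proved in appendix D.

## 5 Application to uncertainty- and risk-aversion

Let $\mathcal X$ be a set of acts, and let $\mathcal X^\circ\subseteq\mathcal X$ be the unambiguous ones. Epstein's (1999) "more uncertainty-averse than" is dominance for $W=V=\mathcal X^\circ\times\mathcal X$. With lotteries and sure outcomes in place of acts and unambiguous acts, it is Yaari's (1969) "more risk-averse than".

**Proposition 5.** This comparison is robust. Furthermore, for any strict partial order $>$, a non-empty set of monotone preferences has a minimum upper bound in $\mathcal P$ iff its members agree on $\mathcal X^\circ$.

Curello and Sinander obtain existence in the unrestricted domain. Proposition 5 allows the bound to be sought within a prescribed domain, such as the preferences that respect statewise or stochastic dominance.

*Proof.* Suppose that there is a loose knot. No exposed pair begins in $\mathcal X^\circ$. By Observation 1, neither $A_2$ nor $A_3$ meets $\mathcal X^\circ$. But the coloured link between these blocks must have an endpoint in $\mathcal X^\circ$. This contradiction proves robustness.

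It remains to identify the bounded sets. Every statement within $\mathcal X^\circ$ is monitored, so the members of a bounded set agree on $\mathcal X^\circ$. Conversely, suppose that the members of $P$ agree there. A strict cycle of forward and monotonicity statements would split into stretches, each consisting of one forward statement followed by zero or more monotonicity statements. Each stretch begins and ends in $\mathcal X^\circ$, and is satisfied by a single member of $P$. The common ranking of $\mathcal X^\circ$ would therefore satisfy a strict cycle, which is impossible. So $P$ is bounded, by Richter's theorem and Lemma 1. ∎

## Appendices

### A Richter's theorem

A *strict cycle* is a finite cyclic sequence of statements, at least one of them strict, in which each begins where the previous one ends.

**Richter's theorem.** A set of statements is satisfied by some preference iff it contains no strict cycle.

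See Richter (1966), or Chambers and Echenique (2016, pp. 7–8).

### B Proof that (3) implies (1) in the general existence theorem

Let $P$ be bounded, with no minimum upper bound. We construct a knot.

For $Y\subseteq\mathcal X$, let $Q(Y)$ be the set of monotone preferences on $Y$ that satisfy all forward statements with both endpoints in $Y$. It is non-empty because $P$ is bounded. A statement with both endpoints in $Y$ is *$Y$-backward* iff its negation is monitored and some member of $Q(Y)$ satisfies it. We use two facts throughout.

- Every member of $P$ satisfies every $Y$-backward statement. Otherwise its negation would be forward, and hence satisfied throughout $Q(Y)$.
- A $Y$-backward statement with both endpoints in $Y'\subseteq Y$ is $Y'$-backward, by restriction.

The *hull* of a loop is $\{m:h_i\ge m\ge t_j\text{ for some }i,j\}$. A *circuit* is a strict loop, with hull $Y$ say, in which each link is labelled forward or backward. Links labelled forward must be forward statements, and links labelled backward must be $Y$-backward.

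Circuits exist. Indeed, by Lemma 1 and Richter's theorem, there is a strict cycle of forward, $\mathcal X$-backward and monotonicity statements. These are not all monotonicity statements, since $>$ is acyclic. Collapsing each run of monotonicity statements into an interval yields a circuit.

**First claim.** Every circuit has at least two links with each label.

*Proof.* If at most one link is labelled forward, then some member of $P$ satisfies all the links. If at most one is labelled backward, then some member of $Q(Y)$ does. Neither is possible in a strict loop. □

Let $k\ge4$ be the least length of a circuit. Let $\nu$ be the least number of non-singleton intervals in a circuit of length $k$. Call a circuit *minimal* iff it attains both numbers.

**Second claim.** A minimal circuit is a ring, and its hull is $\bigcup_iI_i$.

*Proof.* Condition 2 of Definition 2 holds for any circuit. Suppose that $x\ge y$, where $x\in I_i$, $y\in I_j$ and $i\ne j$. The links $s_j,\dots,s_{i-1}$ and the intervals $[h_i,t_j],I_{j+1},\dots,I_{i-1}$ form a shorter loop, whose hull lies in the original hull. By minimality, this loop is not strict. So $h_i=x=y=t_j$, the links $s_j,\dots,s_{i-1}$ are weak, and $I_{j+1},\dots,I_{i-1}$ are singletons.

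Since now $y\ge x$, the same holds with $i$ and $j$ interchanged. Then the original loop is not strict, a contradiction. This proves condition 1. In particular, $h_i\ge m\ge t_j$ forces $i=j$, which identifies the hull. □

Consider a minimal circuit with hull $Y$. A *chord* is a forward or $Y$-backward statement $s$ from some $x\in I_i$ to some $y\in I_j$, where $i\ne j$. Its *closure* is the loop with links $s_j,\dots,s_{i-1},s$ and intervals

$$[y,t_j],\ I_{j+1},\ \dots,\ I_{i-1},\ [h_i,x].$$

The hull of the closure lies in $Y$. There are two possibilities.

- The closure is not strict. Equivalently, $s$ is weak and $y\leadsto x$ is level. We call $s$ a *return*.
- The closure is strict, and hence a circuit. Then $j=i+1$ by minimality of $k$, and we call $s$ an *advance at $i$*. The closure is again a minimal circuit, with $s$ in place of $s_i$. It is *nested* in the original, meaning that each of its intervals lies in the corresponding original one.

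Each link $s_i$ is itself an advance at $i$. We call a chord backward iff it is $Y$-backward.

**Third claim.** There are a minimal circuit and distinct indices $a,b,c,d$ such that

- (i) there is no backward advance at $a$ or $b$;
- (ii) there is no forward advance at $c$ or $d$;
- (iii) if there is a forward return from $x\in I_i$ to $y\in I_j$, with $j\ne i+1$ or $i\in\{c,d\}$, then $\langle t_m\succ h_{m+1}\rangle$ is not forward for any link $s_m$ on $y\leadsto x$.

*Proof.* Since every link is an advance, (i) and (ii) force $\{a,b\}$ and $\{c,d\}$ to be disjoint.

Suppose that (iii) fails for some minimal circuit. In the closure of the offending return, replace $s_m$ by $\langle t_m\succ h_{m+1}\rangle$, and label both this statement and the return forward. The result is a circuit $Z^\dagger$ with singleton intervals and exactly one strict link. If $j\ne i+1$, its length is less than $k$, which is impossible. So in verifying (iii), we need only consider $j=i+1$ with $i\in\{c,d\}$.

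*Case 1: $\nu=0$.* Among minimal circuits with the fewest strict links, choose one with the most forward labels. Fix a strict link. Every advance at its index is strict, because the closure of a weak one would have fewer strict links. All intervals are singletons, so we may replace any number of links simultaneously by advances at the same indices and still have a circuit. By the first claim, at least two indices $a,b$ therefore admit no backward advance, and at least two indices $c,d$ admit no forward advance.

Suppose that (iii) fails at $i\in\{c,d\}$. Then $s_i$ is the only strict link, and it is labelled backward by (ii). So $Z^\dagger$ has equally many strict links and more forward labels, a contradiction.

*Case 2: $\nu>0$.* Here (iii) is automatic, since $Z^\dagger$ would contradict the minimality of $\nu$.

Choose a minimal circuit $Z$ with the most forward labels, and let $c,d$ index two of its links labelled backward. It has no forward advance at $c$ or $d$, since the closure of one would have more forward labels.

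Among minimal circuits nested in $Z$, choose $Z'$ with the most backward labels, and let $a,b$ index two of its links labelled forward. By the same reasoning, $Z'$ satisfies (i).

To see that $Z'$ satisfies (ii), let $s$ be a forward chord of $Z'$ from its $i$th interval to the next, where $i\in\{c,d\}$. As a chord of $Z$, it is a return, so its closure in $Z$ has only singleton intervals. By nesting, so does its closure in $Z'$. Since $\nu>0$, that closure is not a circuit. Thus $s$ is not an advance of $Z'$. □

Fix the circuit given by the third claim, with hull $Y$. Colour $s_a,s_b$ red and $s_c,s_d$ blue. Choose $\succeq_0\in Q(Y)$, and let $T$ be the set of weak links $s_m$ for which $\langle t_m\succ h_{m+1}\rangle$ is not forward. Use these to define rotations on $Y$, as in §2.2.1.

**Fourth claim.** For $\ell\in\{c,d\}$, the rotation $\succeq_\ell$ belongs to $Q(Y)$.

*Proof.* The rotation is monotone. Let $s$ be a forward statement from $u\in I_i$ to $v\in I_j$. If $i=j$, then $\succeq_\ell$ satisfies $s$ because $\succeq_0$ does.

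If $j=i+1$ and $i\ne\ell$, then $u\succeq_\ell v$ by (R). Indifference occurs only if $u=t_i$, $v=h_{i+1}$ and $s_i\in T$. In that case $s$ is weak, by definition of $T$.

In all other cases, either $j\ne i+1$ or $i=\ell$. So $s$ is a return (using (ii) if $i=\ell$), and (iii) applies to it. Thus $s$ is weak, and $v\leadsto u$ is level with all its links in $T$. If $s_\ell$ is not on $u\leadsto v$, then (R) gives $u\succeq_\ell v$. Otherwise $s_\ell$ is not on $v\leadsto u$, and (R) gives $u\sim_\ell v$. □

It remains to verify (K). Let $(x,y)$ be exposed. No backward chord from $y$ to $x$ is an advance. For if one were, $y\leadsto x$ would consist of a single link, which would be red by exposure, contrary to (i). So every backward chord from $y$ to $x$ is a return.

Let $s_\ell$ be a blue link on $x\leadsto y$. By (R), we have $y\succeq_\ell x$, and $y\succ_\ell x$ unless $y\leadsto x$ is level. By the fourth claim, $\succeq_\ell\in Q(Y)$.

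If $x\,V\,y$, then $\langle y\succeq x\rangle$ is a backward chord. It is therefore a return, so $x\leadsto y$ is level.

If $x\,W\,y$ and $y\leadsto x$ were not level, then $\langle y\succ x\rangle$ would be a backward chord. It would therefore be a return, which is impossible for a strict statement.

Hence (K) holds, and the coloured ring is a knot. ∎

### C Proof of Proposition 1 (§2.3)

*(2) is equivalent to (3).* By Observation 2, each run of uncoloured links in a loose knot can be replaced by one link. This leaves at most two alternatives in each block.

*(1) implies (2).* Given a loose knot, let $\mathcal D$ be the domain defined by its uncoloured links. The four rotations in the proof of Lemma 2 belong to $\mathcal D$. The blue ones dominate the red ones, since that step did not use condition 2 of Definition 2. A minimum upper bound in $\mathcal D$ of the red pair would satisfy the coloured links as in that proof, and the uncoloured links by definition of $\mathcal D$. This is impossible.

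*(2) implies (1).* Let $\mathcal D$ be defined by a set $\Gamma$ of statements, and let a non-empty $P\subseteq\mathcal D$ have upper bounds in $\mathcal D$ but no minimum one. Enlarge $(W,V)$ by monitoring, in addition, every statement in $\Gamma$ and its negation. Under the enlarged comparison, every upper bound of $P$ lies in $\mathcal D$, and dominance within $\mathcal D$ is unchanged. The general existence theorem, with $>$ empty, therefore supplies a knot for the enlarged relations. It satisfies (K) for $(W,V)$ as well.

Consider a coloured link. The rotation at that link violates it, since it satisfies all the other links. The rotations of the opposite colour satisfy it. But each blue rotation dominates each red one in the enlarged comparison, so they agree on every statement in $\Gamma$. Thus neither the link nor its negation belongs to $\Gamma$, and one of them was monitored originally. We have found a loose knot for $(W,V)$. ∎

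### D Proof of Proposition 4(b) (§4)

A crown is a knot: take strict links, and colour the first four red, blue, red, blue. A diamond is also a knot: take strict links around $u,w,v,z$, coloured red, red, blue, blue.

Conversely, suppose that there is a knot but no crown. We find a diamond. Transitivity gives the following:

> **(∗∗)** An alternative comparable with each of two incomparable alternatives is strictly above both or strictly below both.

So a chordless cycle of length at least four in the comparability graph would be a crown. Every cycle of that graph can therefore be triangulated.

Take a knot with the fewest alternatives. Since $\rhd\subseteq V$ and $W=\unrhd$, every statement between comparable alternatives is monitored or has a monitored negation. Observation 2 and minimality then imply that if two non-consecutive members of the ring are comparable, each route between them contains two coloured links. In other words, they lie in opposite blocks.

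Triangulate the ring. Some triangle consists of three consecutive alternatives $u,w,v$. Since the ring has length at least four, the edge $uv$ lies in a second triangle $u,z,v$. Now $u$ and $v$ lie in opposite blocks, so $\{w\}$ is a block. By (∗) and Observation 1, the colours do not alternate, and after interchanging the names $u,v$ if necessary, we have $u\in A_1$ and $v\in A_3$. Hence $\{w\}$ is $A_2$ or $A_4$.

If $z$ were comparable with $w$, it would lie in the opposite block, which (∗) forbids. So $w,z$ are incomparable. The pairs $(w,u)$ and $(v,w)$ are exposed, so neither $w\rhd u$ nor $v\rhd w$ holds. By (∗∗), $u\rhd w\rhd v$ and $u\rhd z\rhd v$. This is a diamond. ∎
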